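\documentclass[amsmath,amssymb,prd,nofootinbib,onecolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Massive particle surfaces without symmetry assumptions: classification and local rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A massive particle surface is a timelike hypersurface that confines every tangent worldline of given mass, charge and energy. In static, spherically symmetric spacetimes, the massive particle surface, photon surface and geodesic methods have been compared on the hypersurfaces $r={\rm const}$. We remove this restriction. For arbitrary metric functions $A,B,C$, electric potential and magnetic monopole charge, we classify all nondegenerate massive particle surfaces, assuming neither symmetry nor time independence of the surface. They are the spheres $r=r(t)$ that follow the radial motion of a worldline, the equatorial planes, and two explicit exceptional families. The exceptional families exist only if the Jacobi metric has constant curvature, or if the reduced motion is that of an isotropic oscillator on a space of constant curvature. They do not occur for the Reissner-Nordstr\"om, conformal gravity and Culetu black holes. We then drop the spherical symmetry of the spacetime and prove a local theorem of Birkhoff type. If a static vacuum spacetime, with any cosmological constant, contains a moving surface for neutral massive particles, then near every point where that surface has nonzero extrinsic curvature the metric is Schwarzschild--(anti-)de Sitter or its planar or hyperbolic analogue. No asymptotic, compactness or equipotential condition is needed. The corresponding statement for photon surfaces is false.
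\end{abstract}

\maketitle

\section{Introduction}

Light rays tangent to the cylinder $r=3M$ of the Schwarzschild spacetime never leave it. Claudel, Virbhadra and Ellis took this property as the definition of a photon surface in an arbitrary spacetime \cite{CVE}. Kobialko, Bogush and Gal'tsov extended it to particles of mass $m$, charge $Q$ and fixed energy ${\cal E}$, and called the resulting hypersurfaces massive particle surfaces \cite{KBG}. Neither definition requires the hypersurface to be symmetric or at rest.

Junior et al.\ \cite{Junior} compared these two formalisms with the geodesic method for the general metric
\begin{equation}
ds^2=-A(r)dt^2+B(r)dr^2+C(r)\left(d\theta^2+\sin^2\theta\,d\phi^2\right).\label{metric}
\end{equation}
They reported that the massive particle surface method gives different radii for the photon sphere and the innermost stable circular orbit (ISCO), and that these radii depend on $B$. Bogush, Kobialko and Gal'tsov \cite{BKG} traced the disagreement to the mean curvature $2\sqrt{A/C}$ used in Ref.~\cite{Junior}, whose correct value is $C'/(C\sqrt B)$. They showed that the methods agree on $r={\rm const}$. The same conclusion was later reached with the Jacobi metric \cite{BL}. Caponio, Germinario and Masiello \cite{CGM} then characterized the time-independent surfaces of a stationary spacetime as totally geodesic surfaces of a Jacobi--Randers metric, and completed the proof of the extrinsic criterion of Ref.~\cite{KBG}. Massive particle surfaces also enter uniqueness theorems: a static, asymptotically flat vacuum spacetime with a massive particle sphere is Schwarzschild \cite{KBGu}. An electromagnetic version is given in Ref.~\cite{Rogatko}.

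These works leave part of the comparison open. Does the metric (\ref{metric}) admit massive particle surfaces that the radial geodesic equation does not detect, and can they depend on $B$? What does a moving surface imply about the spacetime? For photons, the first question was answered for generic metrics by Cederbaum and Galloway \cite{CG}. We know of no answer to either question for massive or charged particles. Theorem~\ref{thm:class} below answers the first for every metric of the form (\ref{metric}). Theorem~\ref{thm:rigid} answers the second for neutral particles in vacuum.

The paper is arranged as follows. In Sec.~\ref{sec2} we write the equations of motion with the static time as parameter. In Sec.~\ref{sec3} we recall what is known for photon surfaces. In Sec.~\ref{sec4} we derive the evolution equations of a massive particle surface and a normal form for the metric. Section~\ref{sec5} contains the two theorems and the applications, and Sec.~\ref{sec6} summarizes them. Spacetime is four-dimensional, with signature $(-+++)$, and all fields and hypersurfaces are smooth.

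\section{Geodesics and effective potential}\label{sec2}

Consider first an arbitrary static spacetime and a time-independent electromagnetic potential,
\begin{equation}
ds^2=-A\,dt^2+\gamma_{ij}dx^idx^j,\qquad {\cal A}=-\Phi\,dt+{\cal A}_idx^i,\qquad A>0.\label{static}
\end{equation}
Fix $m\ge0$, $Q$ and ${\cal E}=-p_t$. We work where the kinetic energy $w={\cal E}-Q\Phi$ is positive. Worldlines lie on the zero level of
\[
{\cal H}=\tfrac12\left(\gamma^{ij}\pi_i\pi_j-\frac{w^2}{A}+m^2\right),\qquad \pi_i=p_i-Q{\cal A}_i,
\]
and satisfy $dt/d\lambda=w/A$, where $\lambda$ is the affine parameter. Multiplying ${\cal H}$ by $A/w$ changes the parameter on this level from $\lambda$ to $t$. The new Hamiltonian is $\frac12(G^{ij}\pi_i\pi_j-{\cal K})$, with
\begin{equation}
G=\frac wA\,\gamma,\qquad {\cal K}=w-\frac{m^2A}{w}.\label{GK}
\end{equation}
Let a dot denote $d/dt$, let $\nabla$ be the connection of $G$, and put $\omega=Q\,d({\cal A}_idx^i)$. The worldlines are then the solutions of
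\begin{equation}
G(\nabla_{\dot x}\dot x,Y)=\tfrac12Y({\cal K})+\omega(Y,\dot x)\quad\text{for all }Y,\qquad G(\dot x,\dot x)={\cal K}.\label{newton}
\end{equation}
This is Newton's equation in the effective potential $-{\cal K}/2$, at zero energy. The product ${\cal K}G$ is the Jacobi metric \cite{Gibbons,CGM}. We keep $G$ and ${\cal K}$ separate because the Jacobi metric alone does not record the time at which a point is reached.

For the metric (\ref{metric}) we take $\Phi=\Phi(r)$ and $\omega=QP\sin\theta\,d\theta\wedge d\phi$, where $P$ is the monopole charge. Write $G=d\rho^2+\psi^2d\Omega^2$, with $\psi^2=wC/A$. The magnetic force has no radial component, so Eq.~(\ref{newton}) gives
\begin{equation}
\ddot\rho=\frac{\psi_\rho}{\psi}\left({\cal K}-\dot\rho^2\right)+\tfrac12{\cal K}_\rho.\label{radial}
\end{equation}
Subscripts on scalar functions denote derivatives, and a prime will denote $d/dr$. Equation~(\ref{radial}) has the first integral $L^2=\psi^2({\cal K}-\dot\rho^2)$, the squared orbital angular momentum. In terms of $r$,
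\begin{equation}
{\cal R}(r)\equiv\left(\frac{dr}{d\lambda}\right)^2=\frac{\Pi(r)-L^2}{BC},\qquad \Pi\equiv\psi^2{\cal K}=C\left(\frac{w^2}{A}-m^2\right).\label{Rr}
\end{equation}
Orbits of constant radius satisfy $\Pi=L^2$ and $\Pi'=0$. They are marginally stable when also $\Pi''=0$. None of these conditions contains $B$. For $Q=0$, the condition $\Pi'=0$ reads
\begin{equation}
{\cal E}^2\,(C/A)'=m^2C',\label{circ}
\end{equation}
in agreement with Ref.~\cite{BKG}.

\subsection{Specific example: Reissner-Nordstr\"om spacetime}

Here
\begin{equation}
A=\frac1B=1-\frac{2M}{r}+\frac{q^2}{r^2},\qquad C=r^2,\qquad w={\cal E}-\frac{Qq_e}{r},\label{RN}
\end{equation}
where $q_e$ is the electric charge and $q^2=q_e^2+P^2$. For $q=0$, ${\cal E}=m$ and $L=4Mm$, Eq.~(\ref{Rr}) gives ${\cal R}=2Mm^2(r-4M)^2/r^3$. Besides the circular orbit $r=4M$, there is a solution $r(t)$ that comes in from infinity and approaches $4M$. We shall see that the spheres of radius $r(t)$ also sweep out a massive particle surface.

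\section{Photon surface}\label{sec3}

A timelike hypersurface is a photon surface if every null geodesic tangent to it stays in it. This holds exactly when the hypersurface is totally umbilic \cite{CVE}. For $r={\rm const}$ the condition is $(C/A)'=0$, which is Eq.~(\ref{circ}) with $m=0$.

Cederbaum and Galloway \cite{CG} showed that in a generic static, isotropic spacetime every photon surface is spherically symmetric or part of a hyperplane through the center. The symmetric ones are generated by null geodesics \cite{CJV}. Related surfaces for massive particles of fixed angular momentum appear in Ref.~\cite{SZ}. We follow Ref.~\cite{CG} in passing to isotropic coordinates, where umbilic time slices become spheres and planes. The rest of the problem is different, because a massive particle surface is in general not totally umbilic and is not preserved by conformal changes of the metric.

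Photon surfaces do not force a vacuum spacetime to be spherically symmetric: the C-metric contains one \cite{GW}. The uniqueness theorem of Ref.~\cite{CG} for moving photon surfaces assumes asymptotic conditions, and assumes that the lapse is constant on each time slice of the surface.

\section{Massive particle surfaces}\label{sec4}

\textbf{Definition} \cite{KBG}. A timelike hypersurface ${\cal S}$ is a massive particle surface for $(m,Q,{\cal E})$ if every worldline with these parameters that is tangent to ${\cal S}$ at a point lies in ${\cal S}$ near that point.

Let $\kappa$ be the projection of $\partial_t$ onto ${\cal S}$. As in Refs.~\cite{KBG,CGM}, we assume throughout the nondegeneracy condition $w^2>m^2|\kappa^2|$. It says that the admissible velocities at each point form a circle; otherwise there is at most one. Under this condition, a surface for neutral particles has second fundamental form
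\begin{equation}
\chi_{\mu\nu}=\frac{\chi_\tau}{2}\left(h_{\mu\nu}+\frac{m^2}{{\cal E}^2}\kappa_\mu\kappa_\nu\right),\label{chi}
\end{equation}
where $h_{\mu\nu}$ is the induced metric and $\chi_\tau$ is a function (Theorem 3.1 of Ref.~\cite{KBG}).

A timelike hypersurface is transverse to the slices of constant $t$, so it is a family of surfaces $\Sigma_t$ in space. Let $\nu$, $V$ and ${\rm II}(X,Y)=G(\nabla_X\nu,Y)$ be the unit normal, normal velocity and second fundamental form of $\Sigma_t$, all taken with respect to $G$. We say that ${\cal S}$ is \emph{moving} at a point if $V\ne0$ there, that is, if $\partial_t$ is not tangent to ${\cal S}$. Define
\[
D_t=\partial_t+V\nu,\qquad W={\cal K}-V^2 .
\]
Since $|\kappa^2|=A/(1-V^2/w)$, nondegeneracy is the condition $W>0$.

The next lemma is a $3+1$ form of the criterion of Ref.~\cite{KBG}. The sufficiency part uses the invariance argument of Ref.~\cite{CGM}.

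\begin{lemma}\label{lem}
${\cal S}$ is a massive particle surface if and only if, for some function $H$ and all $X$ tangent to $\Sigma_t$,
\begin{subequations}\label{crit}
\begin{align}
{\rm II}&=H\,G|_{\Sigma_t},\label{c1}\\
2X(V)&=\omega(\nu,X),\label{c2}\\
D_tV&=HW+\tfrac12\nu({\cal K}).\label{c3}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Let $d(t,x)$ be the signed $G$-distance from $x$ to $\Sigma_t$. On ${\cal S}$ we have $\nabla d=\nu$ and $\partial_td=-V$. The Hessian of $d$ equals ${\rm II}$ on tangent vectors and annihilates $\nu$. Differentiating $|\nabla d|^2=1$ in $t$ gives $\nu(\partial_td)=0$, and hence $\partial_t^2d=-D_tV$.

A worldline is tangent to ${\cal S}$ when $d=\dot d=0$. Its velocity is then $\dot x=V\nu+X$, with $X$ tangent to $\Sigma_t$ and $G(X,X)=W$. At such a point Eq.~(\ref{newton}) gives
\begin{align*}
\ddot d&=\partial_t^2d+2\dot x(\partial_td)+{\rm Hess}\,d(\dot x,\dot x)+G(\nu,\nabla_{\dot x}\dot x)\\
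&={\rm II}(X,X)+\left[\omega(\nu,X)-2X(V)\right]+\left[\tfrac12\nu({\cal K})-D_tV\right].
\end{align*}
If ${\cal S}$ is a massive particle surface, this vanishes on the whole circle $G(X,X)=W$. Its second, first and zeroth Fourier harmonics give Eqs.~(\ref{c1}), (\ref{c2}) and (\ref{c3}), respectively.

Conversely, assume Eqs.~(\ref{crit}). Since $W>0$, the equations $d=0$, $\dot d=0$ and $G(\dot x,\dot x)={\cal K}$ have independent differentials and define a submanifold of the space of initial data $(t,x,\dot x)$. On it, the time derivative of each equation vanishes. The flow is therefore tangent to this submanifold and preserves it.
\end{proof}

\subsection{Static symmetry}

A moving surface passes through an open region of space, and it constrains the metric throughout that region.

\begin{proposition}\label{prop}
Let $\omega=0$, and let ${\cal S}$ be a massive particle surface of the spacetime (\ref{static}) that is moving at $p$. Near $p$ there are spatial coordinates $(\rho,y^1,y^2)$ in which $V=V(\rho)$,
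\begin{equation}
\gamma=\frac Aw\left[d\rho^2+\frac{\sigma_{ij}(y)\,dy^idy^j}{{\cal K}-V(\rho)^2}\right],\label{normal}
\end{equation}
and ${\cal S}$ is given by $\rho=\rho(t)$ with $\dot\rho=V(\rho)$. Conversely, if $\gamma$ has this form with $V\neq0$ and ${\cal K}>V^2$, every solution of $\dot\rho=V(\rho)$ defines a massive particle surface.
\end{proposition}

\begin{proof}
Near $p$ the hypersurface is a graph $t=T(x)$, with $\nabla T=\nu/V$. By Eq.~(\ref{c2}), $V$ depends only on $t$. The function $\rho=\int^{T}V\,dt$ therefore has gradient $\nu$. In the associated Gaussian coordinates, $G=d\rho^2+\hat G$, where $\hat G$ is the metric of the level surfaces.

Equation~(\ref{c1}) becomes $\partial_\rho\hat G=2H\hat G$. Since $D_tV=VV_\rho$, Eq.~(\ref{c3}) becomes $\partial_\rho W=-2HW$. Hence $\sigma=W\hat G$ does not depend on $\rho$, which is Eq.~(\ref{normal}). Conversely, Eq.~(\ref{normal}) gives these two equations with $H=-W_\rho/(2W)$, and Lemma~\ref{lem} applies.
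\end{proof}

\section{Results}\label{sec5}

\subsection{Classification in spherical symmetry}

Consider the metric (\ref{metric}) on a radial interval where $A,B,C,w>0$. Introduce isotropic coordinates $x\in\mathbb R^3$ by
\[
\tau=\int\sqrt{B/C}\,dr,\qquad x=e^\tau(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta),\qquad s=|x|^2 .
\]
Dot and cross products are Euclidean, and $\delta$ is the Euclidean metric. Then $G=N^{-2}\delta$ and ${\cal K}G=N_J^{-2}\delta$, where
\begin{equation}
N(s)=\sqrt{\frac{sA}{wC}},\qquad N_J(s)=\frac{N}{\sqrt{\cal K}}=\sqrt{\frac s\Pi}.\label{NN}
\end{equation}
The magnetic form is $\omega(X,Y)=QP\,x\cdot(X\times Y)/|x|^3$.

Two conditions on the metric and the particle are exceptional. On a radial interval, and for some constants $n_0,n_1,k_0,k_1$, they read
\begin{align}
N_J&=n_0+n_1s,\tag{E1}\label{E1}\\
N&=n_0+n_1s\quad\text{and}\quad{\cal K}=k_0+\frac{k_1s}{(n_0-n_1s)^2}.\tag{E2}\label{E2}
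\end{align}
Condition (\ref{E1}) says that the Jacobi metric has constant curvature $4n_0n_1$. Condition (\ref{E2}) says that $G$ has constant curvature and that the potential is constant or that of the isotropic oscillator on this space \cite{Higgs}. For example, (\ref{E2}) holds for neutral particles in the Minkowski and de Sitter spacetimes.

\begin{theorem}\label{thm:class}
Let $e$ denote a constant unit vector. The following hypersurfaces are massive particle surfaces wherever $W>0$.
\begin{itemize}
\item[(a)] The spheres $r=r(t)$, where $r(t)$ is the radial motion of a worldline with $L\neq0$.
\item[(b)] If $QP=0$, the equatorial planes $e\cdot x=0$.
\item[(c)] If $QP=0$ and (\ref{E1}) holds, the static surfaces $e\cdot x=\mu(n_0-n_1s)$, with $\mu\ne0$ constant.
\item[(d)] If $QP=0$ and (\ref{E2}) holds, the surfaces $e\cdot x=\xi(t)s+\eta(t)$, where $\Delta=\sqrt{1-4\xi\eta}>0$ and
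\begin{equation}
\dot\xi=n_1\Delta V,\qquad\dot\eta=n_0\Delta V,\qquad\Delta\dot V=k_1\mu-2(n_0\xi+n_1\eta)(k_0-V^2).\label{ode}
\end{equation}
If $k_1\ne0$, one must have $(\eta,\xi)=\mu(t)\,(n_0,n_1)$. If $k_1=0$, the term $k_1\mu$ is absent and there is no such restriction.
\end{itemize}
Conversely, let ${\cal S}$ be any connected massive particle surface.
\begin{itemize}
\item[(i)] Every point of an open dense subset of ${\cal S}$ has a neighborhood of one of the types (a)--(d).
\item[(ii)] If $QP\ne0$, then ${\cal S}$ is everywhere of type (a).
\item[(iii)] If neither (\ref{E1}) nor (\ref{E2}) holds on any radial interval, then ${\cal S}$ is everywhere of type (a) or everywhere of type (b).
\end{itemize}
\end{theorem}

\begin{proof}
We solve Eqs.~(\ref{crit}) in turn.

\emph{Step 1: the slices.} Umbilicity is conformally invariant. Equation~(\ref{c1}) therefore says that each $\Sigma_t$ is locally part of a Euclidean sphere or plane,
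\[
a(t)s+b(t)\cdot x+c(t)=0,\qquad|b|^2-4ac=1 .
\]
With this normalization, $n=2ax+b$ is the Euclidean unit normal and $2a$ is the Euclidean principal curvature. Thus $a$, $b$ and $c$ are smooth on ${\cal S}$, and are fixed up to a common sign. With respect to $G$,
\begin{equation}
\nu=Nn,\qquad V=-\frac{\dot as+\dot b\cdot x+\dot c}{N},\qquad H=2aN-2N_s\,n\cdot x.\label{data}
\end{equation}
If $b$ vanishes on an open set, the slices there are centered spheres and Eq.~(\ref{c2}) holds trivially. Equation~(\ref{c3}) is then exactly Eq.~(\ref{radial}), with $W=L^2/\psi^2$. This is type (a).

\emph{Step 2: the axis.} Suppose now that $b\neq0$. The field $X=b\times x$ is tangent to $\Sigma_t$ and generates rotations about $b$. Equation~(\ref{data}) gives
\[
X(V)=-\frac{\dot b\cdot(b\times x)}{N},\qquad\omega(\nu,X)=-\frac{QPN\,|b\times x|^2}{|x|^3}.
\]
So Eq.~(\ref{c2}) requires
\[
2\,x\cdot(\dot b\times b)=\frac{QPN^2|b\times x|^2}{|x|^3}.
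\]
Restrict this to an arc of a rotation orbit off the axis, with angle $\vartheta$. The right side is constant, and the left side is a linear combination of $\cos\vartheta$ and $\sin\vartheta$. Both sides must vanish. Hence $QP=0$, which proves (ii). Also $\dot b\times b=0$, so $e=b/|b|$ is locally constant.

\emph{Step 3: the remaining equations.} Dividing by $|b|$, we write the slices as $e\cdot x=\xi s+\eta$, with $|b|=1/\Delta$. Then $a=-\xi/\Delta$ and $n\cdot x=(\eta-\xi s)/\Delta$. Since $\omega=0$, Eq.~(\ref{c2}) says that $V$ depends only on $t$. Equations~(\ref{data}) and (\ref{c3}) become
\begin{align}
\dot\xi s+\dot\eta&=\Delta VN,\label{A1}\\
\Delta\dot V&=-2\left[\xi N+(\eta-\xi s)N_s\right]({\cal K}-V^2)+(\eta-\xi s)N{\cal K}_s.\label{A2}
\end{align}
Off the axis, $t$ and $s$ are independent functions on ${\cal S}$, so these are identities on a rectangle in the $(t,s)$ plane. The off-axis points near which either $V\equiv0$ or $V\ne0$ form an open dense subset of $\{b\neq0\}$. We treat the two cases separately.

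\emph{Step 4: $V\equiv0$.} Equation~(\ref{A1}) shows that $\xi$ and $\eta$ are constant. Dividing Eq.~(\ref{A2}) by $-2{\cal K}^{3/2}$ gives
\[
\xi N_J+(\eta-\xi s)(N_J)_s=0,\qquad\text{that is,}\qquad\partial_s\,\frac{\eta-\xi s}{N_J}=0 .
\]
So $\eta-\xi s=\mu N_J$ for a constant $\mu$. If $\mu=0$, we obtain type (b). If $\mu\ne0$, then (\ref{E1}) holds with $(\eta,\xi)=\mu(n_0,-n_1)$, and we obtain type (c).

\emph{Step 5: $V\ne0$.} Equation~(\ref{A1}) forces $N=n_0+n_1s$ and gives the first two equations in (\ref{ode}). Equation~(\ref{A2}) reduces to
\begin{equation}
\Delta\dot V=-2(n_0\xi+n_1\eta)({\cal K}-V^2)+(\eta-\xi s)N{\cal K}_s.\label{A3}
\end{equation}
Differentiating in $s$, we find $\eta I_1+\xi I_2=0$, where
\[
I_1=n_1{\cal K}_s-N{\cal K}_{ss},\qquad I_2=(3n_0+2n_1s){\cal K}_s+sN{\cal K}_{ss}.
\]
Differentiating this relation in $t$ and dividing by $\Delta V$ gives $n_0I_1+n_1I_2=0$. Put $D=n_0-n_1s$, and discard the radius, if there is one, where $D=0$. Then
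\[
0=n_0I_1+n_1I_2=n_1(3N+D){\cal K}_s-DN{\cal K}_{ss}=-\frac{N^2}{D^2}\,\partial_s\!\left(\frac{D^3{\cal K}_s}{N}\right).
\]
Thus ${\cal K}_s=k_1N/D^3$, which integrates to (\ref{E2}).

If $k_1=0$, Eq.~(\ref{A3}) is already the last equation in (\ref{ode}). If $k_1\neq0$, then $(I_1,I_2)\ne0$, because $I_2+sI_1=3N{\cal K}_s$. Both $(\eta,\xi)$ and $(n_0,n_1)$ are orthogonal to $(I_1,I_2)$, so $(\eta,\xi)=\mu(t)(n_0,n_1)$. Using $N^2-4n_0n_1s=D^2$, we again reduce Eq.~(\ref{A3}) to the last equation in (\ref{ode}). This is type (d), and (i) follows.

The same substitutions show that the surfaces (b)--(d) satisfy Eqs.~(\ref{A1}) and (\ref{A2}). By Lemma~\ref{lem} they are massive particle surfaces.

\emph{Step 6: connectedness.} Under the hypothesis of (iii), only type (b) can occur in $\{b\ne0\}$. Then $a=c=0$ and $|b|=1$ on a dense subset of this set, and by continuity on all of it. The continuous function $|b|$ on ${\cal S}$ therefore takes only the values $0$ and $1$, and so it is constant. If $|b|\equiv0$, then ${\cal S}$ is of type (a). If $|b|\equiv1$, then $e$ is locally constant and ${\cal S}$ lies in one equatorial plane.
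\end{proof}

Theorem~\ref{thm:class} shows where the function $B$ matters. The static centered spheres, including the photon sphere and the ISCO, depend only on $\Pi$. The existence of further surfaces does depend on $B$. Given $A$, $C$, $\Phi$ and a particle with $QP=0$, take any interval where $\Pi>0$ and $\Pi'\ne0$, and choose
\begin{equation}
B=\frac{C\,\Pi'^2}{4\Pi^2}.\label{Bex}
\end{equation}
Then $\Pi\propto s^{\pm1}$, so (\ref{E1}) holds and the surfaces (c) appear. In particular, keeping the Schwarzschild functions $A$ and $C$ and changing only $B$ creates surfaces that, by Corollary~\ref{cor:RN}, the Schwarzschild spacetime does not have.

To exclude the exceptional families in a given model, note from Eq.~(\ref{NN}) that each of (\ref{E1}) and (\ref{E2}) implies
\begin{equation}
\frac AC=Zu^2,\qquad u=n_0e^{-\tau}+n_1e^{\tau}.\label{test}
\end{equation}
Here $Z=w^2-m^2A$ for (\ref{E1}), and $Z=w$ for (\ref{E2}). The function $u$ satisfies $u_{\tau\tau}=u$, and $u_\tau^2-u^2$ is constant.

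\subsection{Reissner-Nordstr\"om}

\begin{corollary}\label{cor:RN}
Consider any static region of the spacetime (\ref{RN}) with $(M,q)\ne(0,0)$. For every $(m,Q,{\cal E})$, each connected massive particle surface is of type (a), or of type (b) with $QP=0$.
\end{corollary}

\begin{proof}
Suppose that Eq.~(\ref{test}) holds on an interval, and put $v=1/r$. Then $A=1-2Mv+q^2v^2$, and $Z$ is a nonzero polynomial in $v$ of degree at most two. Since $\partial_\tau=-\sqrt A\,v\,\partial_v$ and $u^2=v^2A/Z$,
\[
u_\tau^2-u^2=\frac{v^2A}{Z}\left(A\Theta^2-1\right),\qquad\Theta=1+\frac v2\left(\frac{A_v}{A}-\frac{Z_v}{Z}\right).
\]
This rational function of $v$ must be constant. Let $j$ be the order of the zero of $Z$ at $v=0$, so that $\Theta(0)=1-j/2$.

If $j=2$, the function is proportional to $v^2(q^2v-M)^2-A$. This is constant only for $M=q=0$.

If $j=1$, the function has a simple zero at $v=0$, so it is not constant.

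If $j=0$, the function vanishes at $v=0$, so $A\Theta^2\equiv1$. Then $A$ is a perfect square, $A=(1-Mv)^2$ with $M\ne0$, and $\Theta=1/(1-Mv)$. This gives $Z_v/Z=-4M/(1-Mv)$. Hence $Z\propto(1-Mv)^4$, which contradicts the bound on the degree.

Equation~(\ref{test}) therefore holds on no interval, and Theorem~\ref{thm:class}(iii) applies.
\end{proof}

\subsection{Conformal gravity and the Culetu model}

The other two models of Ref.~\cite{Junior} follow from one general statement about black hole exteriors.

\begin{corollary}\label{cor:BH}
Let $A,B,C$ be positive and real analytic on $(r_h,\infty)$. Assume that $A\to0$ and $C\to C_h>0$ as $r\to r_h$, and that $A\to1$ and $C(1-A)\to+\infty$ as $r\to\infty$. Then every connected massive particle surface with $Q=0$ and $m\geq0$ is of type (a) or of type (b).
\end{corollary}

\begin{proof}
If Eq.~(\ref{test}) holds on an interval, analyticity extends it to $(r_h,\infty)$. Then $Z>0$ everywhere and $u$ has no zeros, so we may take $u>0$.

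As $r\to r_h$, $Z$ tends to ${\cal E}$ or ${\cal E}^2$, and so $u\to0$. As $r\to\infty$, we have $C\to\infty$, and we claim that $CZ\to\infty$. This is clear for $Z={\cal E}$. In the other case, $Z>0$ forces ${\cal E}\ge m$, and the claim follows from $CZ=({\cal E}^2-m^2)C+m^2C(1-A)$. Thus $u\to0$ at both ends, and $u$ has a positive interior maximum. This contradicts $u_{\tau\tau}=u$. Theorem~\ref{thm:class}(iii) now applies.
\end{proof}

\subsubsection{Conformal gravity}

The black hole of Ref.~\cite{BMR} is the Schwarzschild metric, with $M>0$, multiplied by $1+l^4/r^4$. It satisfies the hypotheses of Corollary~\ref{cor:BH} with $r_h=2M$, and
\[
\Pi=\frac{{\cal E}^2r^3}{r-2M}-m^2\left(r^2+\frac{l^4}{r^2}\right).
\]
Its surfaces for neutral particles are therefore the equatorial planes and the spheres that move according to Eq.~(\ref{Rr}). The static spheres have
\[
\frac{{\cal E}^2}{m^2}=\frac{(r-2M)^2(r^4-l^4)}{r^5(r-3M)},
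\]
as found in Ref.~\cite{BKG}, and the photon sphere is at $r=3M$.

\subsubsection{Culetu model}

Put $\zeta=q^2/(2Mr)$ and $f=1-(2M/r)e^{-\zeta}$, and assume that $M>0$ and that there is a horizon \cite{Culetu}. Neutral massive particles move in the metric with $A=1/B=f$ and $C=r^2$. Light moves in the effective metric used in Refs.~\cite{Junior,BKG},
\[
\bar A=fY_2,\qquad\bar B=\frac{Y_2}{f},\qquad\bar C=r^2Y_1,
\]
where
\[
Y_1=e^{-\zeta}\left(1-\frac\zeta4\right),\qquad Y_2=e^{-\zeta}\left(1-\frac{7\zeta}{8}+\frac{\zeta^2}{8}\right).
\]
The horizons solve $\zeta e^{-\zeta}=q^2/(4M^2)$, so the outer one has $\zeta\le1$. Hence $Y_1$ and $Y_2$ are positive on and outside it. At large $r$, both $1-A$ and $1-\bar A$ behave as positive multiples of $1/r$. Corollary~\ref{cor:BH} therefore applies to both metrics. The only confining hypersurfaces, for neutral massive particles and for light, are those of types (a) and (b).

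\subsection{Static vacuum spacetimes}

We now drop spherical symmetry. We use the Goldberg--Sachs theorem \cite{GS}, in the following form, valid with a cosmological constant \cite{Exact,DR}. If $R_{\mu\nu}=\Lambda g_{\mu\nu}$ and $\ell$ is tangent to a shear-free congruence of null geodesics, then the Weyl scalars $\Psi_0$ and $\Psi_1$ vanish in every null frame based on $\ell$.

\begin{theorem}\label{thm:rigid}
Let the static metric (\ref{static}) satisfy $R_{\mu\nu}=\Lambda g_{\mu\nu}$. Let ${\cal S}$ be a massive particle surface with $m>0$ and $Q=0$. Suppose that ${\cal S}$ is moving at $p$ and that $\chi_{\mu\nu}(p)\ne0$. Then near $p$, after a constant rescaling of $t$,
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_k^2,\qquad f=k-\frac{2M}{r}-\frac{\Lambda r^2}{3},\label{kottler}
\end{equation}
where $d\Omega_k^2$ has constant curvature $k\in\{1,0,-1\}$, and ${\cal S}$ has the form $r=r(t)$. The same holds at every point of the connected component of $\Sigma_t$ through $p$. If that component is a topological sphere, then $k=1$.
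\end{theorem}

\begin{proof}
Rescale the affine parameter so that ${\cal E}=1$. Then $G=\gamma/A$ and ${\cal K}=1-m^2A$. Put $A=e^{2\alpha}$. By Proposition~\ref{prop},
\begin{equation}
ds^2=e^{2\alpha}(-dt^2+d\rho^2)+e^{2\beta}\sigma_{ij}(y)\,dy^idy^j,\qquad e^{-2\beta}=\left[1-V(\rho)^2\right]e^{-2\alpha}-m^2,\label{ab}
\end{equation}
where $\alpha$ and $\beta$ are functions of $(\rho,y)$. Below, a subscript $i$ on a scalar means $\partial/\partial y^i$.

\emph{Step 1: the Weyl tensor.} The field $\partial_\rho$ is unit and geodesic for $G$, and is orthogonal to umbilic surfaces. Hence $\ell_\pm=\partial_t\pm\partial_\rho$ are null, geodesic and shear-free for $-dt^2+G$. These properties are conformally invariant, so they also hold in the spacetime.

The equation $\Psi_1=0$ for the two congruences gives ${\rm Weyl}(\ell_+,\ell_-,\ell_\pm,\partial_i)=0$. Adding the two relations, we get ${\rm Weyl}_{t\rho ti}=0$. In an Einstein space this component equals $R_{t\rho ti}$. For a static metric, $R_{t\rho ti}$ is a nonzero multiple of $({\rm Hess}_\gamma e^\alpha)_{\rho i}$. The relevant Christoffel symbols of $\gamma$ are $\Gamma^\rho_{\rho i}=\alpha_i$ and $\Gamma^j_{\rho i}=\beta_\rho\delta^j_i$, so
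\begin{equation}
0=e^{-\alpha}({\rm Hess}_\gamma e^\alpha)_{\rho i}=\alpha_{\rho i}-\beta_\rho\alpha_i.\label{v1}
\end{equation}

\emph{Step 2: the Ricci tensor.} The spatial part of the spacetime Ricci tensor is ${\rm Ric}^\gamma-e^{-\alpha}{\rm Hess}_\gamma e^\alpha$. The field equations and Eq.~(\ref{v1}) therefore give ${\rm Ric}^\gamma_{\rho i}=0$. The surfaces $\rho={\rm const}$ are umbilic for $\gamma$, with principal curvature $\bar H=e^{-\alpha}\beta_\rho$. The contracted Codazzi equation reads $e^{-\alpha}{\rm Ric}^\gamma_{\rho i}=-\bar H_i$. Thus $\bar H_i=0$, that is,
\begin{equation}
\beta_{\rho i}=\beta_\rho\alpha_i.\label{v2}
\end{equation}

\emph{Step 3: the mass.} Differentiating the second relation in Eq.~(\ref{ab}) along $y^i$ gives
\[
\alpha_i=\epsilon\,\beta_i,\qquad\epsilon=\frac{1}{1+m^2e^{2\beta}} .
\]
Since $\epsilon_\rho=-2\epsilon(1-\epsilon)\beta_\rho$, a further derivative gives
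\[
\alpha_{\rho i}=\epsilon\,\beta_{\rho i}-2\epsilon(1-\epsilon)\beta_\rho\beta_i .
\]
By Eqs.~(\ref{v1}) and (\ref{v2}), $\alpha_{\rho i}=\beta_{\rho i}=\epsilon\beta_\rho\beta_i$. Substituting, we obtain
\begin{equation}
3\,\epsilon(1-\epsilon)\,\beta_\rho\,\beta_i=0.\label{key}
\end{equation}
Because $m>0$, we have $0<\epsilon<1$, and so $\beta_\rho\beta_i=0$.

\emph{Step 4: integration.} The unit normal $n^\mu$ of ${\cal S}$ lies in the $(t,\rho)$ plane and has $n^\rho\ne0$. For $X$ tangent to $\Sigma_t$, Eq.~(\ref{ab}) gives $\chi(X,X)=n^\rho\beta_\rho\,\gamma(X,X)$. Such an $X$ is orthogonal to $\kappa$, so Eq.~(\ref{chi}) gives $\chi_\tau=2n^\rho\beta_\rho$. The hypothesis $\chi_{\mu\nu}(p)\ne0$ thus implies $\beta_\rho\neq0$ near $p$. There $\beta_i=0$, and hence also $\alpha_i=0$.

We may now use $r=e^\beta$ as a coordinate, so that $ds^2=-A(r)dt^2+B(r)dr^2+r^2\sigma$. The equation $R^t{}_t=R^r{}_r$ gives $AB={\rm const}$, and we set this constant to one by rescaling $t$. The angular equations give $K_\sigma=(rA)'+\Lambda r^2$, where $K_\sigma(y)$ is the Gaussian curvature of $\sigma$. Both sides must be constant. Integrating, and rescaling $r$ and $t$ by constants, we obtain Eq.~(\ref{kottler}).

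Finally, $V$ is constant on a connected component of $\Sigma_t$ by Eq.~(\ref{c2}). Steps 1--3 therefore apply at all of its points, and $\bar H$ is constant on it. Since $\bar H(p)\ne0$, Step 4 also applies at all of its points. The component then has constant Gaussian curvature $k/r^2$. If it is a sphere, the Gauss--Bonnet theorem gives $k=1$.
\end{proof}

The hypothesis $m>0$ cannot be dropped. For $m=0$ we have $\epsilon=1$, and Eq.~(\ref{key}) is empty. A static region of the C-metric \cite{GW,Exact} has the form
\[
ds^2=\Omega^2\left[-F(z)\,dt^2+\frac{dz^2}{F(z)}+\sigma_0\right],
\]
where $\sigma_0$ is a two-dimensional metric independent of $z$, and $\Omega_z\ne0$. This is the normal form (\ref{normal}) with $m=0$, ${\cal E}=1$, $d\rho=dz/F$, $V^2=1-c_0F$ and $\sigma=c_0\sigma_0$, for a small constant $c_0>0$. By Proposition~\ref{prop}, the C-metric contains moving photon surfaces, and they have $\chi_{\mu\nu}\ne0$. It is not of the form (\ref{kottler}).

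\section{Conclusion}\label{sec6}

We have compared the geodesic, photon surface and massive particle surface methods on all nondegenerate timelike hypersurfaces of a static, spherically symmetric spacetime. The agreement on $r={\rm const}$, established in Ref.~\cite{BKG}, extends to a complete description. Apart from the equatorial planes and the exceptional cases (\ref{E1}) and (\ref{E2}), every massive particle surface is obtained by rotating a single worldline. The photon surfaces are the case $m=Q=0$. The metric function $B$ does not affect the photon sphere or the ISCO, but it does affect whether exceptional surfaces exist. Table~\ref{tab} collects the results.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{llccc}
Spacetime & Particles & Spheres $r=r(t)$ & Equatorial planes & Other surfaces\\
\hline
General metric (\ref{metric}) & $QP\ne0$ & yes & no & none\\
General metric (\ref{metric}) & $QP=0$ & yes & yes & only under (E1) or (E2)\\
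Reissner-Nordstr\"om & all & yes & if $QP=0$ & none\\
Conformal gravity & $Q=0$ & yes & yes & none\\
Culetu, background metric & $Q=0$ & yes & yes & none\\
Culetu, effective metric & light & yes & yes & none\\
\end{tabular}
\end{ruledtabular}
\caption{Nondegenerate massive particle surfaces, according to Theorem~\ref{thm:class} and Corollaries~\ref{cor:RN} and \ref{cor:BH}.}\label{tab}
\end{table}

Without spherical symmetry, we found a true difference between massive particle surfaces and photon surfaces. In a static vacuum spacetime, an arbitrarily small piece of a moving surface for neutral massive particles, with nonzero extrinsic curvature, forces the metric to take the form (\ref{kottler}) locally. The constancy of the lapse on the slices of the surface is a consequence here, whereas it is a hypothesis in the uniqueness theorem for moving photon surfaces \cite{CG}.

Theorem~\ref{thm:rigid} says nothing about time-independent surfaces, so it complements the global theorems of Refs.~\cite{KBGu,Rogatko} and does not replace them. We have not treated its analogue for charged particles in electrovacuum, for which Proposition~\ref{prop} supplies the normal form, nor rotating spacetimes.

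\end{document}
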